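\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Constants of cyclotomic derivations:\\[4pt] a short proof for every $n$}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider the derivations $d(x_j)=x_{j+1}$ and $\Delta(y_j)=y_j(y_{j+1}-y_j)$, $j\in\Z_n$, over a field $k$ of characteristic zero with a primitive $n$-th root of unity. We give short elementary proofs of the theorems of Moulin Ollagnier and Nowicki on their polynomial and rational constants. Those authors determined the field of constants of $\Delta$ for prime powers and for products of two primes. Our argument needs no distinction of cases. It shows that for every $n\geqslant3$ this field is generated by $y_0\cdots y_{n-1}$ and $n-\varphi(n)-1$ further homogeneous elements, all algebraically independent over $k$.
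\end{abstract}

\section*{Introduction}

Fix an integer $n\geqslant3$, a field $k$ of characteristic zero, and a primitive $n$-th root of unity $\eps\in k$. Let $X=(x_j)$ and $Y=(y_j)$ be families of variables indexed by $\Z_n=\Z/n\Z$. The {\it cyclotomic derivations} are the $k$-derivations of $k(X)$ and $k(Y)$ given by
$$
d(x_j)=x_{j+1},\qquad \Delta(y_j)=y_j(y_{j+1}-y_j).
$$
We write $A^\delta$ for the kernel of a derivation $\delta$ on a ring $A$, and we put
$$
m=n-\varphi(n),\qquad v=y_0y_1\cdots y_{n-1}.
$$
For the general theory of such kernels see \cite{Now}, and for a survey of cyclic factorisable derivations see \cite{Zie}.

Moulin Ollagnier and Nowicki \cite{MN} obtained the following description of the constants (Theorems 2.9, 3.7 and 4.2 of \cite{MN} for the first three parts, and Theorems 5.6, 7.1 and 7.5 for the last).
\begin{enumerate}
\item[(A)] $k(X)^d$ is purely transcendental over $k$, of transcendence degree $m$.
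\item[(B)] $k[X]^d$ is a polynomial ring exactly when $n$ is a prime power.
\item[(C)] $k[Y]^\Delta=k[v]$.
\item[(D)] If $n$ is a prime power or a product of two primes, then $k(Y)^\Delta$ has $m$ algebraically independent homogeneous generators, one of which is $v$.
\end{enumerate}
The hardest part is (D). Its proof fills Sections 5--7 of \cite{MN}. It lifts constants from $k(X)$ to $k(Y)$ along a non-injective substitution, and it uses Lam and Leung's description \cite{LL} of the coefficients of the cyclotomic polynomial $\Phi_{pq}$. The paper closes by asking whether $k(Y)^\Delta$ is purely transcendental for all $n$, in particular for $n=12$, $30$ and $105$. We know of no earlier answer. (Our comparisons are with the arXiv text of \cite{MN}; we have not seen the text of the later chapter \cite{MN2}.)

We prove (A), (B) and (C) in Theorems \ref{A}, \ref{B} and \ref{C}, and we prove (D) for every $n$ in Theorem \ref{D}. Two devices shorten the proof of (D). The first is an averaging argument, which yields generators of $k(X)^d$ that are eigenvectors of the automorphism $\tau:x_j\mapsto\eps^jx_j$. It needs no information on the coefficients of $\Phi_n$. The second is the injective substitution $y_j=zx_{j+1}/x_j$, after which nothing has to be lifted. In (B) we exhibit a failure of unique factorisation instead of counting generators, and in (C) we dispense with Darboux polynomials. The generator counts in \cite[Section 3]{MN}, which concern vanishing sums of roots of unity, are neither used nor reproved.

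Several ideas are borrowed. The forms $u_j$, the monomials $w_j$, the quotients $x_{j+1}/x_j$ and the plan of finding generators that are eigenvectors of $\tau$ all come from \cite{MN}. Our proof of (A) condenses the one given there, and the comparison of leading coefficients in (C) appears in \cite[Proposition 4.1]{MN}. Lemma \ref{step} is an explicit case of the classical use of Hilbert's Theorem 90 for extensions by permutation lattices; see Endo and Miyata \cite{EM} and Lenstra \cite[Section 1]{Len}. The insertion and removal of factors $t^e-1$ in Lemma \ref{all} is modelled on \cite[Section 2]{Len}; see also \cite[Section 4]{EK}. We adapt that method so that it keeps track of eigenvalues and degrees. No result of these papers is assumed. Beyond basic algebra we need only the irreducibility of cyclotomic polynomials over $\Q$.

\section{Notations and a preparatory lemma}

Let $\tau$ be the $k$-automorphism of $k(X)$ with $\tau(x_j)=\eps^jx_j$, and let $E$ be the Euler derivation, $E(x_j)=x_j$. By Vandermonde's determinant, the linear forms
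$$
u_j=\sum_{i=0}^{n-1}\eps^{ij}x_i\qquad(j\in\Z_n)
$$
are a system of variables of $k[X]$. They satisfy $\tau(u_j)=u_{j+1}$ and $d(u_j)=\eps^{-j}u_j$. For $h=\sum h_it^i\in\Z[t]$ put $u^h=\prod u_i^{h_i}$. This rational monomial depends only on $h$ modulo $t^n-1$, and
\begin{equation}\label{mon}
\tau(u^h)=u^{th},\qquad E(u^h)=h(1)u^h,\qquad d(u^h)=h(\eps^{-1})u^h.
\end{equation}
Thus $d(u^h)=0$ if and only if the cyclotomic polynomial $\Phi_n$ divides $h$. In particular,
$$
U=u_0u_1\cdots u_{n-1}\qquad\mbox{and}\qquad w_j=u^{t^j\Phi_n}\quad(j\geqslant0)
$$
are constants of $d$. The next lemma is standard.

\begin{lemma}\label{diag}
Let $c_1,\dots,c_s$ be algebraically independent over a field $L$ of characteristic zero. Let $\delta$ be the $L$-derivation with $\delta(c_i)=\lambda_ic_i$, where $\lambda_1,\dots,\lambda_s\in L$ are linearly independent over $\Q$. Then $L(c_1,\dots,c_s)^\delta=L$.
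\end{lemma}

\begin{proof}
Write a nonzero constant as $F/G$ with coprime polynomials $F,G$. From $F\delta(G)=G\delta(F)$ we get $\delta(F)=\lambda F$ and $\delta(G)=\lambda G$ for a polynomial $\lambda$. Since $\delta$ does not raise degrees, $\lambda\in L$. The monomials are eigenvectors of $\delta$ with pairwise distinct eigenvalues, so each eigenspace in $L[c_1,\dots,c_s]$ is a line. Hence $F/G\in L$.
\end{proof}

\section{Constants of the derivation $d$}

\begin{theorem}\label{A}
The elements $w_0,\dots,w_{m-1}$ are algebraically independent over $k$, and $k(X)^d=k(w_0,\dots,w_{m-1})$. This is the field of quotients of $k[X]^d$.
\end{theorem}

\begin{proof}
The polynomials $1,t,\dots,t^{\varphi(n)-1},\Phi_n,t\Phi_n,\dots,t^{m-1}\Phi_n$ are monic of degrees $0,1,\dots,n-1$, so they form a $\Z$-basis of the polynomials of degree less than $n$. Hence the $n$ elements
$$
u_0,\dots,u_{\varphi(n)-1},\ w_0,\dots,w_{m-1}
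$$
generate $k(X)$, and so they are algebraically independent. The eigenvalues $\eps^{-i}$ of the $u_i$ with $0\leqslant i<\varphi(n)$ are linearly independent over $\Q$. Now apply Lemma \ref{diag} with $L=k(w_0,\dots,w_{m-1})$. For the last assertion, note that $U^N$ and $U^Nw_j$ lie in $k[X]^d$ for large $N$.
\end{proof}

\begin{theorem}\label{B}
If $n$ is a prime power, then $k[X]^d$ is the polynomial ring $k[w_0,\dots,w_{m-1}]$. Otherwise $k[X]^d$ is not a unique factorisation domain, and hence not a polynomial ring.
\end{theorem}

\begin{proof}
By \eqref{mon}, $k[X]^d$ is spanned by the monomials $u^{g\Phi_n}$ such that $\deg g<m$ and $g\Phi_n$ has nonnegative coefficients. If $n$ is a power of a prime $p$, then $\Phi_n=1+t^m+\dots+t^{(p-1)m}$. Each coefficient $g_j$ of $g$ is then a coefficient of $g\Phi_n$, so $u^{g\Phi_n}=\prod w_j^{g_j}$ belongs to $k[w_0,\dots,w_{m-1}]$. The $w_j$ are themselves polynomials, and the first assertion follows.

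Now let $p\neq q$ be prime divisors of $n$, and consider the constants
$$
A=\prod_{i=0}^{p-1}u_{in/p},\qquad B_j=\prod_{i=0}^{q-1}u_{j+in/q}\quad(0\leqslant j<n/q).
$$
Since $\Phi_p$ is irreducible, no nonempty proper subset of the $p$-th roots of unity has sum zero. So no nonempty proper subproduct of $A$ is a constant, and $A$ is irreducible in $k[X]^d$. In this ring $A$ divides $U=\prod_jB_j$. But it divides no $B_j$, because the indices $0$ and $n/p$ are not congruent modulo $n/q$. Thus $A$ is irreducible and not prime.
\end{proof}

\section{Polynomial constants of $\Delta$}

\begin{theorem}\label{C}
$k[Y]^\Delta=k[v]$.
\end{theorem}

\begin{proof}
We have $\Delta(v)=v\sum(y_{j+1}-y_j)=0$. Conversely, let $F\in k[Y]^\Delta$. Since $y_0$ divides $\Delta(y_0)$, setting $y_0=0$ turns $\Delta$ into a derivation $\delta$ of $k[y_1,\dots,y_{n-1}]$, and $F$ into a constant $\overline F$ of $\delta$.

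Suppose that $\overline F\notin k$, and let $i$ be the least index such that $y_i$ occurs in $\overline F$. The ring $R=k[y_{i+1},\dots,y_{n-1}]$ is stable under $\delta$, and $\delta(y_i)\in -y_i^2+Ry_i$ (here $R=k$ if $i=n-1$). If $cy_i^r$ is the leading term of $\overline F$ in $R[y_i]$, then the coefficient of $y_i^{r+1}$ in $\delta(\overline F)$ is $-rc\neq0$, a contradiction.

Hence $y_0$ divides $F-F(0)$. By cyclic symmetry so does every $y_j$. Therefore $F=F(0)+vG$ with $G\in k[Y]^\Delta$, and induction on the degree gives $F\in k[v]$.
\end{proof}

\section{The automorphism $\tau$ and its eigenvectors}

In this section we show that $k(X)^d$ is generated by $m$ homogeneous eigenvectors of $\tau$. Put
$$
\Psi=(t^n-1)/\Phi_n=\prod_{e\mid n,\ e<n}\Phi_e .
$$
Its roots are simple, and they form the set $Z$ of the $m$ non-primitive $n$-th roots of unity. All divisors of $\Psi$ below are monic and lie in $\Z[t]$.

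For a divisor $P$ of $\Psi$, take the group algebra over $k$ of the free abelian group $\Z[t]/(P)$. We write its basis elements as $a^h$, so that $a^ha^{h'}=a^{h+h'}$, and we put $a_i=a^{t^i}$. Its field of quotients $K_P$ is the field of rational functions in the variables $a_i$ with $0\leqslant i<\deg P$, and $a_{i+n}=a_i$ for all $i$. Imitating \eqref{mon}, define a $k$-automorphism $\tau$ and a $k$-derivation $E$ of $K_P$ by
$$
\tau(a^h)=a^{th},\qquad
E(a^h)=\begin{cases}h(1)a^h&\mbox{if }P(1)=0,\\ 0&\mbox{if }P(1)\neq0.\end{cases}
$$
Then adjoin one new variable for each root of $\Psi/P$:
$$
L_P=K_P\bigl(b_\eta;\ \eta\in Z,\ P(\eta)\neq0\bigr),\qquad
\tau(b_\eta)=\eta b_\eta,\quad E(b_\eta)=b_\eta.
$$
The extreme cases are $L_\Psi=K_\Psi$, which will be identified with $k(X)^d$, and $L_1=k(b_\eta;\ \eta\in Z)$. The sign $\cong$ denotes a $k$-isomorphism commuting with $\tau$ and $E$.

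\begin{lemma}\label{step}
If $P=(t^e-1)Q$ divides $\Psi$, then $L_P\cong L_Q$.
\end{lemma}

\begin{proof}
Multiplication by $t^e-1$ embeds the $\Z[t]$-module $\Z[t]/(Q)$ in $\Z[t]/(P)$. This identifies $K_Q$ with the subfield $K'$ of $K_P$ generated by all the quotients $a_{i+e}/a_i$. The identification respects $\tau$. It also respects $E$, which vanishes on $K'$ and, as $Q(1)\neq0$, on $K_Q$. Clearly $K_P=K'(a_0,\dots,a_{e-1})$.

The number $e$ divides $n$, and $\tau$ permutes cyclically the sums
$$
s_j=a_j+a_{j+e}+\dots+a_{j+n-e}\qquad(0\leqslant j<e).
$$
Each $s_j$ is nonzero, being a sum of basis elements in characteristic zero, and $s_j/a_j\in K'$. Hence $K_P=K'(s_0,\dots,s_{e-1})$. By Vandermonde's determinant, $K_P$ is also generated over $K'$ by the $e$ elements
$$
b_\eta=\sum_{j=0}^{e-1}\eta^{-j}s_j\qquad(\eta^e=1).
$$
They satisfy $\tau(b_\eta)=\eta b_\eta$ and $E(b_\eta)=b_\eta$. They are algebraically independent over $K'$, since the transcendence degree of $K_P$ over $K'$ is $\deg P-\deg Q=e$. Thus $K_P\cong K_Q(b_\eta;\ \eta^e=1)$. It remains to adjoin to both sides the variables indexed by the roots of $\Psi/P$.
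\end{proof}

\begin{lemma}\label{all}
$L_\Psi\cong L_1$.
\end{lemma}

\begin{proof}
It suffices to show that $L_{P\Phi_e}\cong L_P$ whenever $P\Phi_e$ divides $\Psi$. We use induction on $e$, for all $P$ at once. Let $Q$ be obtained from $P$ by deleting all its factors $\Phi_c$ with $c\mid e$. Then $(t^e-1)Q$ divides $\Psi$, and
$$
L_{P\Phi_e}\cong L_{(t^e-1)Q}\cong L_Q\cong L_P .
$$
The middle isomorphism is Lemma \ref{step}. The outer ones only insert factors $\Phi_c$ with $c\mid e$ and $c<e$ (none if $e=1$), so they follow from the induction hypothesis.
\end{proof}

\begin{proposition}\label{eigen}
Let $r=\Phi_n(1)$, a nonzero integer. The field $k(X)^d$ is generated over $k$ by algebraically independent elements $b_\eta$, $\eta\in Z$, such that $\tau(b_\eta)=\eta b_\eta$ and $E(b_\eta)=rb_\eta$.
\end{proposition}

\begin{proof}
The assignment $a^h\mapsto u^{h\Phi_n}$ is well defined for $h$ modulo $\Psi$, and it sends $a_j$ to $w_j$. By Theorem \ref{A} it gives a $k$-isomorphism of $L_\Psi=K_\Psi$ onto $k(X)^d$. By \eqref{mon} it carries $\tau$ to $\tau$ and $E$ to $r^{-1}E$. Compose it with the isomorphism of Lemma \ref{all}, and take the images of the variables of $L_1$.
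\end{proof}

\section{Rational constants of $\Delta$}

Let $\Omega=k(X)(z)$, where $z$ is a new variable. Extend $d$, $E$ and $\tau$ to $\Omega$ by $d(z)=E(z)=0$ and $\tau(z)=\eps^{-1}z$, and put
$$
y_j=z\,\frac{x_{j+1}}{x_j}\qquad(j\in\Z_n).
$$
Then $y_0\cdots y_{n-1}=z^n$ and $\Omega=k(y_0,\dots,y_{n-1})(z,x_0)$. Since $\Omega$ has transcendence degree $n+1$ over $k$, the $y_j$ are algebraically independent. We may therefore regard $k(Y)$ as a subfield of $\Omega$, with $v=z^n$. On this subfield
\begin{equation}\label{onY}
\tau=\mathrm{id},\qquad E=0,\qquad zd=\Delta.
\end{equation}
The first two equalities are clear on the generators, and the third follows from
$$
\frac{zd(y_j)}{y_j}=z\frac{x_{j+2}}{x_{j+1}}-z\frac{x_{j+1}}{x_j}=y_{j+1}-y_j.
$$
Call $F\in\Omega$ {\it invariant} if $\tau(F)=F$ and $E(F)=0$.

\begin{lemma}\label{inv}
Let $L\supseteq k(v)$ be a subfield of $\Omega$ consisting of invariant elements. Let $0\neq c\in\Omega$ satisfy $E(c)=\lambda c$ with $0\neq\lambda\in k$. Then every invariant element $F$ of $L(z,c)$ belongs to $L$.
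\end{lemma}

\begin{proof}
The derivation $E$ vanishes on $L(z)$, and hence on every element algebraic over $L(z)$. So $c$ is transcendental over $L(z)$, and Lemma \ref{diag} gives $F\in L(z)$. As $z^n\in L$, we can write $F=\sum_{i=0}^{n-1}F_iz^i$ with $F_i\in L$. Then $F=\frac1n\sum_{j=0}^{n-1}\tau^j(F)=F_0$.
\end{proof}

\begin{theorem}\label{D}
Let $n\geqslant3$ be arbitrary, and let $J$ be the set of the $m-1$ integers $j$ with $0<j<n$ and $\gcd(j,n)>1$. There exist $f_j\in k(Y)$, homogeneous of degree $j$ for $j\in J$, such that
$$
k(Y)^\Delta=k\bigl(v,\ f_j;\ j\in J\bigr).
$$
These $m$ generators are algebraically independent over $k$.
\end{theorem}

\begin{proof}
Note that $Z=\{1\}\cup\{\eps^j;\ j\in J\}$. With the $b_\eta$ of Proposition \ref{eigen}, put
\begin{equation}\label{gen}
f_j=z^j\,b_{\eps^j}/b_1\qquad(j\in J).
\end{equation}
These elements are invariant, so they lie in $k(Y)$ by Lemma \ref{inv}, applied to $k(Y)$ and $c=x_0$. By \eqref{onY} they are constants of $\Delta$. The derivation $z\,\partial/\partial z$ of $k(X)(z)$ sends $y_i$ to $y_i$ and $f_j$ to $jf_j$. By Euler's formula, $f_j$ is thus homogeneous of degree $j$ in $Y$.

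Put $L=k(v,\ f_j;\ j\in J)$, a subfield of $k(Y)^\Delta$. Theorem \ref{A} over the ground field $k(z)$, together with Proposition \ref{eigen}, gives
$$
\Omega^d=k(z)(w_0,\dots,w_{m-1})=k(z)(b_\eta;\ \eta\in Z)=L(z,b_1).
$$
By \eqref{onY}, each element of $k(Y)^\Delta$ is an invariant element of this field. Lemma \ref{inv} with $c=b_1$ shows that it belongs to $L$. Hence $k(Y)^\Delta=L$.

Finally, $L(z,b_1)$ has transcendence degree $m+1$ over $k$, and $z$ is algebraic over $L$. So the $m$ generators of $L$ are algebraically independent.
\end{proof}

This contains (D): the set $J$ is empty for prime $n$, while $m=p^{s-1}$ for $n=p^s$ and $m=p+q-1$ for $n=pq$ with $p\neq q$. It also gives a positive answer to the closing question of \cite{MN}.

\section{Explicit generators in two cases}

In the cases treated in \cite{MN} even Lemma \ref{all} can be avoided. We identify $K_\Psi$ with $k(X)^d$ as above, and use the proof of Lemma \ref{step} once.

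\begin{example}
Let $n=p^s$. Then $\Psi=t^m-1$, so we take $e=m$ and get $K'=k$. Up to a common scalar, the elements needed in \eqref{gen} are
$$
b_\eta=\sum_{i=0}^{m-1}\eta^{-i}\,u_iu_{i+m}\cdots u_{i+(p-1)m}\qquad(\eta^m=1).
$$
For $n=4$ we find
$$
f_2=z^2\,\frac{2x_0x_2-x_1^2-x_3^2}{x_0^2+x_2^2-2x_1x_3}
=y_0y_2\,\frac{2y_1y_3-y_0y_3-y_1y_2}{y_0y_1+y_2y_3-2y_0y_2},
$$
and $v/f_2$ is the generator given in \cite[Example 7.2]{MN}.
\end{example}

\begin{example}
Let $n=pq$ with distinct primes $p,q$, and put $A_i=u_iu_{i+q}\cdots u_{i+(p-1)q}$. Take $e=p$. Since
$$
(t^p-1)\Phi_n=(t-1)(1+t^q+\dots+t^{(p-1)q}),
$$
the field $K'$ is generated by the quotients $A_{i+1}/A_i$, or equally by the quotients $A_i/(A_0+\dots+A_{q-1})$. Hence in \eqref{gen} we may use
$$
b_\eta=\sum_{i=0}^{n-1}\eta^{-i}w_i\quad(\eta^p=1),\qquad
b_\eta=b_1\,\frac{\sum_{i=0}^{q-1}\eta^{-i}A_i}{\sum_{i=0}^{q-1}A_i}\quad(\eta^q=1,\ \eta\neq1).
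$$
\end{example}

Our construction uses the roots of unity in $k$. We leave open whether $\Q(Y)^\Delta$ is purely transcendental over $\Q$ for every $n$.

\end{document}
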